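\documentclass[10pt]{article}
\usepackage[left=2cm,right=2cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\title{A short proof of the convergence of swarm dynamics on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a function on a finite set carrying an irreducible and reversible Markov generator. Le and Miclo proved that their swarm dynamics, built on an entropy of exponent $m<0$, concentrates on the global minimizers of $U$ when the inverse temperature is $(t_0+t)^\alpha-1$ with $0<\alpha\leq -m/(2(1-m))$. We give a one-page proof of this theorem. It uses a minimum principle, the decrease of the free energy and the tangent inequality for convex functions, and it needs no stationary measure, spectral gap or Gronwall estimate. The same lines cover all $m<1$ and $0<\alpha\leq 1-m$. For $m\leq0$, the exponent $1-m$ cannot be improved.
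\end{abstract}

\section{Introduction}

A search for the global minimum of a function $U$ has to escape from its local minima. Simulated annealing achieves this with a noise which vanishes slowly. In the swarm algorithm of Bolte, Miclo and Villeneuve \cite{BMV}, the intensity of the noise also depends on the current law of the process. They proved its convergence on the circle. Le and Miclo \cite{LM} then constructed a version on finite sets and proved its convergence for every landscape. The aim of this note is to give a simpler proof of the latter result.

We first describe the dynamics of \cite{LM}. Let $V$ be a finite set, $U:V\to\R$ a function and $\cM(U)$ the set of its global minimizers. Let $L$ be an irreducible Markov generator on $V$, reversible with respect to a probability $\ell$, which is then positive. We write $\cD_+(V)$ for the set of positive probability densities with respect to $\ell$. Given $m<1$, define the convex function $\varphi:(0,+\infty)\to\R_+$ by
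\begin{equation}\label{phi}
\varphi(1)=\varphi'(1)=0,\qquad \forall r>0,\quad \varphi''(r)=(r\wedge1)^{m-2}.
\end{equation}
This is the function called $\varphi_{m,2}$ in \cite{BMV,LM}. The cost and the entropy of $\rho\in\cD_+(V)$ are
\[
\cU(\rho):=\sum_{x\in V}U(x)\rho(x)\ell(x),\qquad \cH(\rho):=\sum_{x\in V}\varphi(\rho(x))\ell(x)\geq0.
\]
For $r,s>0$, put $\theta(r,s):=(r-s)/(\varphi'(r)-\varphi'(s))$ if $r\neq s$, and $\theta(r,r):=1/\varphi''(r)$. To $\beta\geq0$ and $\rho\in\cD_+(V)$ corresponds the Markov generator
\[
\forall x\neq y,\qquad L_{\beta,\rho}(x,y):=L(x,y)\,\frac{\theta(\rho(x),\rho(y))}{\rho(x)}\Big(\beta(U(y)-U(x))+\varphi'(\rho(y))-\varphi'(\rho(x))\Big)_-,
\]
where $z_-:=\max(0,-z)$. For an inverse temperature schedule $(\beta_t)_{t\geq0}$, the swarm dynamics is
\begin{equation}\label{swarm}
\dot\mu_t=\mu_tL_{\beta_t,\rho_t},\qquad\text{where }\mu_t(x)=\rho_t(x)\ell(x).
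\end{equation}
It is the gradient descent of $\beta_t\,\cU+\cH$ for a metric of the type introduced by Maas \cite{Maas}.

The main theorem of \cite{LM} (Theorems 1.1 and 5.5 there; we always refer to the arXiv version) concerns the parameters
\begin{equation}\label{LMrange}
m<0,\qquad \beta_t=(t_0+t)^\alpha-1,\qquad t_0\geq1,\qquad 0<\alpha\leq\kappa(m):=\frac{-m}{2(1-m)}.
\end{equation}
It states that \eqref{swarm} has a unique solution for all times and that $\mu_t[\cM(U)]\to1$. We prove it in the following form.

\begin{theorem}\label{main}
Let $m<1$ and let $t\mapsto\beta_t$ be a non-decreasing $C^1$ function from $\R_+$ to $\R_+$, tending to $+\infty$. Assume that
\begin{equation}\label{cond}
\int_0^{+\infty}\varepsilon_t\,dt=+\infty,\qquad\text{where }\varepsilon_t:=(1+\beta_t)^{-1/(1-m)}.
\end{equation}
Then, for every $\rho_0\in\cD_+(V)$, equation \eqref{swarm} has a unique solution $(\rho_t)_{t\geq0}$ in $\cD_+(V)$, and
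\[
\lim_{t\to+\infty}\mu_t[\cM(U)]=1.
\]
\end{theorem}

For $\beta_t=(t_0+t)^\alpha-1$, condition \eqref{cond} reads $\alpha\leq1-m$. Since $\kappa(m)<1/2<1-m$ when $m<0$, the whole range \eqref{LMrange} is covered.

The only earlier proof we know of is the one in \cite{LM}. (The recent work of Aubert \cite{Aubert} deals with another dynamics, on $\R^d$ and with an added control.) Like \cite{BMV}, it follows the approach to annealing through functional inequalities, which goes back to Holley and Stroock \cite{HS}, and shows that $\rho_t$ stays close to the minimizer of $\beta_t\,\cU+\cH$. It requires the construction and the asymptotics of this minimizer (Theorems 3.1, 3.2 and 5.2), a functional inequality (Theorem 5.3), a comparison of spectral gaps (Proposition 5.4), and a Gronwall bound applied twice, the second time with an asymptotic evaluation of the resulting integral (Lemmas 5.6 and 5.7).

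These steps can be avoided because the free energy $\cU(\rho_t)+\cH(\rho_t)/\beta_t$ is monotone, so that its limit can be identified along a single sequence of times. Its dissipation is integrable, which provides times at which its gradient is almost constant on $V$. At such times, convexity bounds it by its value at any fixed density, up to a small error.

Each ingredient is classical. The dissipation identity is used in \cite{LM}, from which we also keep the idea of bounding $\theta$ through a lower bound on the density. We obtain that bound from the parabolic minimum principle; see Iacobelli, Patacchini and Santambrogio \cite{IPS} for this principle in a continuous, time-homogeneous setting with negative exponents. The decrease of the penalized value is a standard tool for gradient flows with a vanishing penalty, a subject for which we refer to Attouch and Cominetti \cite{AC} and Cabot \cite{Cabot}. The comparison with a fixed density appears, for the static problem, in Proposition 1 of the arXiv version of \cite{BMV}.

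The note is organized as follows. Section 2 rewrites \eqref{swarm} in a symmetric form and solves it locally. Section 3 proves Theorem \ref{main} and deduces the speed of convergence. The appendix, which plays no part in the proof, shows that \eqref{cond} is sharp when $m\leq0$.

\section{Presentation of the dynamics}

Adding a constant to $U$ changes neither \eqref{swarm} nor $\cM(U)$, so we assume from now on that $\min U=0$. By \eqref{phi},
\begin{equation}\label{phiprime}
\forall r\in(0,1],\qquad r^{m-1}=1-(1-m)\varphi'(r),
\end{equation}
and, as $\varphi''$ is non-increasing,
\begin{equation}\label{theta}
\forall r,s>0,\qquad \theta(r,s)=\left(\int_0^1\varphi''\big((1-z)r+zs\big)\,dz\right)^{-1}\geq(r\wedge s\wedge1)^{2-m}.
\end{equation}
This formula also shows that $\theta$ is locally Lipschitz, since $\varphi''$ is positive and locally Lipschitz. Introduce
\[
h_t(x):=\beta_tU(x)+\varphi'(\rho_t(x)),\qquad a_t(x,y):=\ell(x)L(x,y)\,\theta(\rho_t(x),\rho_t(y))\quad(x\neq y).
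\]
The weights $a_t$ are non-negative, and symmetric by reversibility. We have $\mu_t(x)L_{\beta_t,\rho_t}(x,y)=a_t(x,y)(h_t(y)-h_t(x))_-$ for $x\neq y$. Since $(-z)_--z_-=z$, equation \eqref{swarm} is the same as
\begin{equation}\label{ode}
\forall x\in V,\qquad \ell(x)\dot\rho_t(x)=\sum_{y\neq x}a_t(x,y)\big(h_t(y)-h_t(x)\big).
\end{equation}
The Cauchy--Lipschitz theorem gives a unique maximal solution $(\rho_t)_{t\in[0,T)}$ in $(0,+\infty)^V$. By the symmetry of $a_t$, the sum of \eqref{ode} over $x$ vanishes. Hence $\rho_t\in\cD_+(V)$, and in particular $\rho_t(x)\leq1/\ell(x)$.

\section{The long-time behavior}

\subsection{Global existence and convergence}

The proof of Theorem \ref{main} rests on two monotone quantities.

\begin{lemma}\label{minimum}
The function $t\mapsto\min h_t$ is non-decreasing, $T=+\infty$, and there is $c\in(0,1]$ such that
\[
\forall t\geq0,\ \forall x\in V,\qquad \rho_t(x)\geq c\,\varepsilon_t.
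\]
\end{lemma}

\begin{proof}
As a minimum of finitely many $C^1$ functions, $\min h_t$ is continuous and has at each $t\in[0,T)$ a right derivative, equal to $\dot h_t(x)$ for some minimizer $x$ of $h_t$. At such a point, \eqref{ode} gives $\dot\rho_t(x)\geq0$, so
\[
\dot h_t(x)=\dot\beta_tU(x)+\varphi''(\rho_t(x))\dot\rho_t(x)\geq0.
\]
Thus $\min h_t$ is non-decreasing, and $\varphi'(\rho_t(x))\geq\min h_0-\beta_t\max U$ for all $x\in V$. By \eqref{phiprime}, there is a constant $C\geq1$ such that $\rho_t(x)^{m-1}\leq C(1+\beta_t)$, the case $\rho_t(x)>1$ being obvious. This is the claimed bound on $[0,T)$, with $c:=C^{-1/(1-m)}$. On bounded time intervals the solution therefore stays in a compact subset of $(0,+\infty)^V$, whence $T=+\infty$.
\end{proof}

Fix $t_1$ such that $\beta_{t_1}\geq1$, and set
\[
\forall t\geq t_1,\qquad F_t:=\cU(\rho_t)+\frac{\cH(\rho_t)}{\beta_t}\geq0,\qquad \omega_t:=\frac{\max h_t-\min h_t}{\beta_t}.
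\]

\begin{lemma}\label{energy}
There is $c'>0$ such that $\dot F_t\leq-c'\varepsilon_t\,\omega_t^2$ for all $t\geq t_1$.
\end{lemma}

\begin{proof}
By \eqref{ode} and the symmetry of $a_t$,
\[
\dot F_t=\frac1{\beta_t}\sum_{x\in V}h_t(x)\dot\rho_t(x)\ell(x)-\frac{\dot\beta_t}{\beta_t^2}\,\cH(\rho_t)\leq-\frac1{2\beta_t}\sum_{x\neq y}a_t(x,y)\big(h_t(y)-h_t(x)\big)^2.
\]
By irreducibility, a path of fewer than $|V|$ steps leads from a minimizer of $h_t$ to a maximizer. If $\omega_t>0$, one of its steps $(x,y)$ satisfies $L(x,y)>0$ and $h_t(y)-h_t(x)\geq\beta_t\omega_t/|V|$. Let $\gamma$ be the smallest positive value of $\ell(x)L(x,y)$ over $V\times V$. For this step, \eqref{theta} and Lemma \ref{minimum} give
\[
a_t(x,y)\geq\gamma\,(c\,\varepsilon_t)^{2-m}=\frac{\gamma c^{2-m}\varepsilon_t}{1+\beta_t}\geq\frac{\gamma c^{2-m}\varepsilon_t}{2\beta_t}.
\]
Keeping only this term of the sum, we get the result with $c':=\gamma c^{2-m}/(4|V|^2)$.
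\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness follow from Section 2 and Lemma \ref{minimum}. By Lemma \ref{energy}, $F_t$ decreases to a limit $F_\infty\geq0$ and $\int_{t_1}^{+\infty}\varepsilon_t\,\omega_t^2\,dt<+\infty$. In view of \eqref{cond},
\begin{equation}\label{liminf}
\liminf_{t\to+\infty}\omega_t=0.
\end{equation}
Fix $\sigma\in\cD_+(V)$. The tangent inequality $\varphi(r)-\varphi(s)\leq\varphi'(r)(r-s)$ yields
\[
F_t-\cU(\sigma)-\frac{\cH(\sigma)}{\beta_t}\leq\frac1{\beta_t}\sum_{x\in V}h_t(x)\big(\rho_t(x)-\sigma(x)\big)\ell(x)\leq\omega_t,
\]
the sum being a difference of two averages of $h_t$. Since $\beta_t\to+\infty$, \eqref{liminf} gives $F_\infty\leq\cU(\sigma)$. The infimum of $\cU$ over $\cD_+(V)$ is $\min U=0$, so $F_\infty=0$. Finally, for $x\notin\cM(U)$ we have $\mu_t(x)\leq F_t/U(x)\to0$.
\end{proof}

\subsection{Speed of convergence}

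In the range \eqref{LMrange}, the proof in \cite{LM} also gives the asymptotics of $\rho_t$ outside $\cM(U)$, and hence a rate, which is at best $t^{-1/8}$ (Corollary 5.8 there). The two lemmas above recover these asymptotics and extend them.

\begin{cor}\label{rate}
Let $m<1$ and $\beta_t=(t_0+t)^\alpha-1$, with $t_0\geq1$ and $0<\alpha\leq1-m$. Then, as $t\to+\infty$,
\[
\forall x\notin\cM(U),\qquad \rho_t(x)\sim\Big((1-m)\big(U(x)-\min U\big)\beta_t\Big)^{-1/(1-m)}.
\]
In particular $1-\mu_t[\cM(U)]=O(t^{-\alpha/(1-m)})$, which is $O(1/t)$ for $\alpha=1-m$.
\end{cor}

\begin{proof}
We turn \eqref{liminf} into a limit, in the manner of Barbalat's lemma. At a maximizer $x$ of $h_t$ we have $\dot\rho_t(x)\leq0$, so the right derivative of $\max h_t$ is at most $\dot\beta_t\max U$. As $\min h_t$ is non-decreasing, the right derivative of $\omega_t$ for $t\geq t_1$ is at most
\[
\frac{\dot\beta_t}{\beta_t}\max U\leq\frac{2\alpha\max U}{t_0+t}\leq2\alpha\,\varepsilon_t\max U.
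\]
By Lemma \ref{energy}, the non-negative function $\omega_t^3+(6\alpha\max U/c')F_t$ is then non-increasing. Hence $\omega_t$ converges, and its limit is $0$ by \eqref{liminf}.

For $x_0\in\cM(U)$ we have $\min h_0\leq\min h_t\leq h_t(x_0)\leq\varphi'(1/\ell(x_0))$, so $\min h_t$ is bounded. It follows that $h_t(x)/\beta_t\to0$ for all $x$, that is, $\varphi'(\rho_t(x))/\beta_t\to-U(x)$. If $U(x)>0$, then $\rho_t(x)<1$ for large $t$, and \eqref{phiprime} concludes the proof.
\end{proof}

\section{Conclusion}

On a finite set, the convergence of the swarm dynamics follows from the monotonicity of $\min h_t$ and of $F_t$. The first bounds the dissipation of the second from below, and convexity identifies the limit. The argument does not describe how the mass is shared between several global minimizers, a question answered in \cite[Corollary 5.9]{LM} for $\alpha<\kappa(m)$. Like the theorem of \cite{LM}, it concerns the evolution \eqref{swarm} itself and not its approximation by finitely many particles.

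\appendix

\section{On faster schedules}

We check that, for $m\leq0$, condition \eqref{cond} is necessary for convergence on every landscape. Lemma \ref{minimum} does not use the divergence of the integral, so the solution below exists for all times.

\begin{proposition}
Let $m\leq0$ and let $(\beta_t)_{t\geq0}$ be as in Theorem \ref{main}, except that $\int_0^{+\infty}\varepsilon_t\,dt<+\infty$. Then there are $V$, $L$, $U$ and $\rho_0$ such that $\mu_t[\cM(U)]<1/2$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Set $B:=16+24\int_0^{+\infty}\varepsilon_t\,dt$ and fix $\lambda\in(0,1/B)$. On the path $V:=\{1,2,3,4\}$, take the symmetric nearest-neighbor generator with $L(1,2)=L(3,4)=1$ and $L(2,3)=\lambda$, so that $\ell$ is uniform. Let $U:=(1,2,2,0)$ and $\rho_0:=(2,1,\frac12,\frac12)$. The functions $u_t:=\rho_t(1)$ and $v_t:=\rho_t(2)$ take values in $(0,4)$, and \eqref{ode} gives
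\[
\dot u_t=v_t-u_t+\beta_t\theta(u_t,v_t),\qquad \dot u_t+\dot v_t=\lambda(\rho_t(3)-v_t)\geq-\lambda v_t.
\]
Suppose that $u_t+v_t$, which starts from $3$, reaches $2$ at a first time $\tau$. On $[0,\tau]$ we have $\dot u_t\geq2(1-u_t)$, hence $u_t\geq1$.

Put $p:=1-m\geq1$. We have $\theta(1,v)=v^p\,p(1-v)/(1-v^p)\geq v^p$ for $v<1$, and $\theta(1,v)=1$ for $v\geq1$. By the formula in \eqref{theta}, $\theta$ is non-decreasing in each variable and at most $1$. So $(v_t/4)^p\leq\theta(u_t,v_t)\leq1$ on $[0,\tau]$, and since $1+\beta_t=\varepsilon_t^{-p}$,
\[
\dot u_t\geq-5+(1+\beta_t)\theta(u_t,v_t)\geq-5+\Big(\frac{v_t}{4\varepsilon_t}\Big)^p\geq-6+\frac{v_t}{4\varepsilon_t}.
\]
As $\varepsilon_t$ is non-increasing, an integration by parts gives $\int_0^\tau\varepsilon_t\dot u_t\,dt\leq4\varepsilon_\tau+4(\varepsilon_0-\varepsilon_\tau)\leq4$. Therefore $\int_0^\tau v_t\,dt\leq B$ and $u_\tau+v_\tau\geq3-\lambda B>2$, a contradiction. Thus $\mu_t[\{1,2\}]>1/2$ for all $t$, while $\cM(U)=\{4\}$.
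\end{proof}

\end{document}
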